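\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\def\eps{{\varepsilon}}
\def\id{{\mathrm{id}}}
\def\Prob{{\mathbb{P}}}
\def\EXP{{\mathbb{E}}}
\def\T{\mathbb{T}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cL{{\mathcal{L}}}
\def\cR{{\mathcal{R}}}
\def\cY{{\mathcal{Y}}}
\def\SL{{\mathrm{SL}}}
\def\Gr{{\mathrm{Gr}}}
\def\Op{{\mathrm{Op}}}
\def\dist{{\mathrm{dist}}}
\def\Leb{{\mathrm{Leb}}}

\title[Toral automorphisms with place-dependent probabilities]
{Stationary measures, rate of mixing and the central limit theorem for toral automorphisms with place-dependent probabilities}
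\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the walk on $\T^d$ driven by the generators of a Zariski dense Schottky group of automorphisms (any nonabelian free group if $d=2$), with arbitrary positive continuous place-dependent probabilities. We prove that there is a unique non-atomic stationary measure, that it is equivalent to Lebesgue measure, and that it attracts every irrational point. For H\"older probabilities we obtain an exponential rate and the central limit theorem from every Diophantine point. The proof rests on a comparison of the entropies of the walk and of its time reversal.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a finite subset of $\SL_d(\Z)$, $d\ge2$, and let $p(\cdot,s)$, $s\in S$, be positive continuous functions on $\T^d$ with sum $1$. The operator
\begin{equation}\label{walk}
T\phi(x)=\sum_{s\in S}p(x,s)\phi(sx)
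\end{equation}
defines a Markov chain $X_n=g_nX_0$, where $g_n=s_n\cdots s_1$ is the product of the steps. If $X_0=x$, then $(g_n)$ is a random walk on the group $\Gamma$ generated by $S$ in the environment $g\mapsto p(gx,\cdot)$, and $(X_n)$ is the environment viewed by the particle. A probability measure $m$ is \emph{stationary} if $m(T\phi)=m(\phi)$ for all continuous $\phi$. Since the work of Kozlov \cite{Koz}, the basic questions about such a process have been whether it has an absolutely continuous stationary measure, which other stationary measures exist, and how fast it mixes.

For walks generated by a Diophantine rotation, with smooth probabilities, these questions were answered by Sinai \cite{Sin} and by Czudek and Dolgopyat \cite{CD}. The paper \cite{CD} raises them for general groups. It points out that the usual tool for place-dependent probabilities, contraction on average, is typically unavailable when the action preserves a non-atomic measure.

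For large groups of toral automorphisms the answers are known when $p$ does not depend on $x$. If $\Gamma$ is Zariski dense, then by Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM} and Benoist and Quint \cite{BQ} every stationary measure is $\Gamma$-invariant, and is a combination of Lebesgue measure and measures on finite orbits. The result of \cite{BFLM} is quantitative, and B\'enard and He \cite{BH} found another approach to it. There are related results for Markovian sequences of steps \cite{PS} and for random diffeomorphisms \cite{BRH,BEFR,DD}, including nearly conservative ones \cite{BLOR,BZ}. In the random walks of these papers the sequence of maps is generated independently of the point to which it is applied.

When $p$ depends on $x$, Lebesgue measure is stationary only if $\sum_sp(s^{-1}x,s)\equiv1$. In general, then, there is no candidate for the limit measure, and no $L^2$ space in which $T$ is known in advance to have a gap. We show that the main conclusions of \cite{BFLM,BQ} nevertheless survive, with a new absolutely continuous measure in place of Lebesgue measure.

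Call $S$ a \emph{free generating set} if $S\setminus\{\id\}$ consists of a basis of a nonabelian free group and the inverses of its elements. Our theorems hold in each of the following cases.

\begin{itemize}
\item[(A)] $d=2$, and either $S$ is a free generating set, or $S\setminus\{\id\}$ is a basis of a free semigroup of rank at least two.
\item[(B)] $S$ is a free generating set, $\Gamma$ is Zariski dense in $\SL_d$, and $\Gamma$ is \emph{Schottky}: the ratio of any two consecutive singular values of $g\in\Gamma$ is at least $ce^{c\ell(g)}$, where $c>0$ and $\ell$ is the word length.
\item[(C)] $\Gamma$ is Zariski dense in $\SL_d$, and $p$ is sufficiently close in the uniform norm to a given positive constant probability vector.
\end{itemize}

In (A) and (B) there is no restriction on $p$. For instance, (A) covers the matrices $\left(\begin{smallmatrix}1&\pm2\\0&1\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}1&0\\\pm2&1\end{smallmatrix}\right)$. Groups as in (B) are also called Borel Anosov, and every Zariski dense subgroup of $\SL_d(\Z)$ contains one \cite{Ben}. A point of $\T^d$ is \emph{irrational} if it has infinite order.

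\begin{theorem}\label{theorem_mixing}
In the cases (A), (B), (C) the walk \eqref{walk} has exactly one non-atomic stationary measure $\nu$, and $\nu$ is equivalent to Lebesgue measure. Every other ergodic stationary measure is carried by a finite orbit. For every irrational $x$ and every $\phi\in C(\T^d)$,
$$
\EXP_x\phi(X_n)\to\nu(\phi)\qquad\text{and}\qquad\frac1n\sum_{k<n}\phi(X_k)\to\nu(\phi)\quad\Prob_x\text{-a.s.}
$$
\end{theorem}

No modulus of continuity is required. In contrast, uniqueness can fail for positive continuous probabilities on a full shift \cite{BK}, and even for smooth probabilities when the steps are $\pm\alpha$ for a minimal translation $\alpha$ of a torus \cite{Cz}.

The measure $\nu$ comes from a spectral gap. Let $\cL$ be the adjoint of $T$. It acts on measures and on densities, and $\|\cdot\|_r$ denotes the norm of $L^r(\Leb)$.

\begin{theorem}\label{theorem_gap}
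In the cases (A), (B), (C) there are $r\in(1,2)$, constants $C,c>0$, and an a.e.\ positive probability density $\rho\in L^r$ such that
$$
\Big\|\cL^nf-\rho\int f\,dx\Big\|_r\le Ce^{-cn}\|f\|_r\qquad\text{for all }f\in L^r,\ n\ge0.
$$
\end{theorem}

By duality, the Poisson equation $T\varphi-\varphi=\psi$ is solvable in $L^{r/(r-1)}$ for every $\psi$ in this space with $\int\psi\rho\,dx=0$.

Let $\cR_Q$ be the set of points of order at most $Q$, and put $d_Q(x)=\min\{1,\dist(x,\cR_Q)\}$. The set $\cR_Q$ is invariant, so the walk needs a time of order $\log(1/d_Q(x))$ to move away from it. This is the only obstruction to fast mixing.

\begin{theorem}\label{theorem_rate}
In the cases (A), (B), (C), let $p$ be H\"older and let $0<\gamma\le1$. There are $A,c>0$ such that for all $Q\ge2$, $x\notin\cR_Q$ and $\phi\in C^\gamma(\T^d)$,
$$
\big|\EXP_x\phi(X_n)-\nu(\phi)\big|\le AQ^{-c}\|\phi\|_{C^\gamma}\qquad\text{whenever}\quad n\ge A\log\frac{Q}{d_Q(x)}.
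$$
\end{theorem}

Call $x$ \emph{Diophantine} if $d_Q(x)\ge Q^{-M}$ for some $M$ and all $Q\ge2$. For such points the convergence is exponential in $n$.

\begin{corollary}\label{corollary_clt}
In the cases (A), (B), (C), let $p$ and $\psi$ be H\"older, and let $\lambda$ be the top Lyapunov exponent of $\nu$. For every Diophantine $x$, each of the processes
$$
\sum_{k<n}\psi(X_k)-n\nu(\psi)\qquad\text{and}\qquad\log\|g_n\|-n\lambda
$$
satisfies the functional Central Limit Theorem under $\Prob_x$. The limiting variances, which may vanish, do not depend on $x$.
\end{corollary}

\begin{remark}
We prove all four statements for every walk close to one which is \emph{nondegenerate} in the sense of Definition \ref{def_nd}. For $d=2$, nondegeneracy holds whenever $\sup_{x,g}\Prob_x(g_n=g)$ decays exponentially. Freeness serves only to verify nondegeneracy, that is, to rule out that the environment traps $(g_n)$ or forces its direction. We do not know whether the theorems hold for all $p$ when $S$ is an arbitrary set generating a Zariski dense group.
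\end{remark}

The main new step is Proposition \ref{prop_entropy}. It says that under any stationary measure the last step, given the present position, has no more entropy than the next step. By a minimax argument, this shows that typical trajectories cannot pile up mass at an exponential rate, which is our substitute for the stationarity of Lebesgue measure. We then obtain the spectral gap from symbol calculus, following an idea used by DeWitt and Dolgopyat \cite{DD} in the conservative case. To start from a single point we follow the three phases of \cite{BH}: positive dimension, almost full dimension, spectral gap. The appendix proves the variant of the multislicing theorem of \cite{BH} that we need.

\section{Nondegenerate walks}

The letters $C,c$ denote positive constants which may change from line to line. Fix $L\ge1$ with $\|s^{\pm1}\|\le e^L$ for $s\in S$. A word $w=(s_1,\dots,s_n)$ acts as $s_n\cdots s_1$, and $p_w(x)$ is its probability under $\Prob_x$. We write $H$ for Shannon entropy and $I$ for mutual information.

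Let $e^{a_1(g)}\ge\dots\ge e^{a_d(g)}$ be the singular values of $g\in\SL_d(\R)$, and let $U_j(g)$ be the span of the first $j$ vectors of a corresponding orthonormal eigenbasis of $g^Tg$. For $1\le j<d$ let $\Gr_j$ be the Grassmannian of $j$-planes. For $U,V\in\Gr_j$ let $|gV|$ be the factor by which $g$ multiplies volume in $V$. Let $\pi_U$ be the orthogonal projection onto $U$, and put $\langle U,V\rangle=|\det(\pi_U:V\to U)|$. With $\gamma_j=e^{a_{j+1}-a_j}$ we have the standard estimates (see e.g.\ the appendix of \cite{BPS})
\begin{gather}
\langle U_j(g),V\rangle\le|gV|/\|\wedge^jg\|\le\langle U_j(g),V\rangle+\gamma_j(g),\label{linalg1}\\
\dist\big(U_j(sg),U_j(g)\big)+\dist\big(U_j(gs),s^TU_j(g)\big)\le C\gamma_j(g),\qquad s\in S.\label{linalg2}
\end{gather}

A \emph{lift} of the walk is the chain $Y_n=g_nY_0$ on a product $\cY$ of $\T^d$ with finitely many Grassmannians (possibly none). Its probabilities depend only on the torus coordinate. An event holds \emph{with high probability} if it fails with probability at most $Ce^{-cn}$, uniformly in the starting point.

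\begin{lemma}\label{lemma_ld}
Let $f:\cY\times S\to\R$ be continuous, with $\EXP_mf(Y_0,s_1)<0$ for every ergodic stationary measure $m$ of the lift. Then for some $c>0$ we have $\Sigma_n:=\sum_{k<n}f(Y_k,s_{k+1})\le-cn$ with high probability.
\end{lemma}

\begin{proof}
There is $k$ with $\max_y\EXP_y\Sigma_k<0$, since otherwise a limit of Ces\`aro averages would be a stationary measure for which $f$ has nonnegative mean. Hence $\max_y\EXP_ye^{t\Sigma_k}<1$ for small $t>0$. Now use the Markov property and Chebyshev's inequality.
\end{proof}

Let $m$ be an ergodic stationary measure on $\T^d$, with Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_d$. Extend the stationary chain to negative times, and put $g_{-n}=s_{-n+1}^{-1}\cdots s_0^{-1}$, so that $X_{-n}=g_{-n}X_0$. The reversed process is a Markov chain with measurable probabilities. If the exponents are distinct, then by Oseledets' theorem the limits $U_j^\pm=\lim U_j(g_{\pm n})$ exist a.s., and $|g_{\pm n}V|$ has the maximal exponential growth rate exactly when $\langle U_j^\pm,V\rangle\ne0$. We call the flag $U^\pm$ \emph{generic} if for $m$-a.e.\ $x$
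$$
\Prob\big(\langle U_j^\pm,V\rangle=0\mid X_0=x\big)=0\qquad\text{for all $j$ and all }V\in\Gr_j.
$$

\begin{definition}\label{def_nd}
The walk is \emph{nondegenerate} if for every ergodic stationary measure the exponents are distinct, $U^+$ is generic, and $U^-$ is either generic or a function of $X_0$.
\end{definition}

\begin{lemma}\label{lemma_01}
Fix an ergodic stationary measure and a sign.
\begin{itemize}
\item[(i)] Suppose that the exponents are distinct and $U^\pm$ is not generic. Then there is $j$ such that, for a.e.\ $x$, some $V\in\Gr_j$ satisfies $\Prob(\langle U_j^\pm,V\rangle=0\mid X_0=x)=1$.
\item[(ii)] If all exponents vanish, or if they are distinct and $U^\pm$ is a function of $X_0$, then $H(g_{\pm n}\mid X_0)=o(n)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Denote the conditional probability by $u(x,V)$. It is upper semicontinuous in $V$, so $u^*(x)=\max_Vu(x,V)$ is attained. The event concerns only the growth rate of $|g_{\pm n}V|$. Hence $u(X_{\pm n},g_{\pm n}V)$ is a martingale converging to its indicator. If $u^*$ does not vanish a.e., then $u^*(X_{\pm n})\to1$ with positive probability, and $u^*=1$ a.e.\ by the ergodic theorem.

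(ii) The matrix $\Lambda=\lim(g_{\pm n}^Tg_{\pm n})^{1/2n}$ is a function of $X_0$. For $\eta>0$, with probability tending to $1$, $g_{\pm n}$ belongs to $\{g\in\SL_d(\Z):\|g\Lambda^{-n}\|\le e^{\eta n}\}$. Any two elements of this set satisfy $\|g'g^{-1}\|\le e^{d\eta n}$, so it has at most $Ce^{C\eta n}$ elements. Since $g_{\pm n}$ takes at most $|S|^n$ values, the claim follows.
\end{proof}

In the cases (A) and (B) the walk $(g_n)$ moves on a tree with edges $\{g,sg\}$.

\begin{lemma}\label{lemma_escape}
In the cases (A) and (B) there is $c_0>0$ such that for all $x$ and $s\in S\setminus\{\id\}$,
$$
\Prob_x(g_1=s\text{ and }g_n\ne\id\text{ for all }n\ge1)\ge c_0.
$$
\end{lemma}

\begin{proof}
For a free semigroup this is obvious. For a free group, the function
$$
f(x,s)=\log p(x,s)-\log p(sx,s^{-1})
$$
extends to an additive cocycle $f(x,g)$. As on any tree (cf.\ \cite{LP}), the walk is reversible. The edge $\{g,sg\}$ has conductance $e^{f(x,g)}p(gx,s)$. The probability in the statement is the effective conductance from $\id$ to infinity through the branch beginning with $\{\id,s\}$. It thus equals the infimum of the Dirichlet energy $\mathcal E(F)$ on this branch over finitely supported $F$ with $F(\id)=1$.

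Let $(h_k)$ be the simple random walk on the tree. By Kesten's theorem there is $\eta>0$ with $\sum_g\Prob(h_k=g)^2\le e^{-2\eta k}$. By \cite{BFLM,BQ} all stationary measures of the simple random walk on $\T^d$ are $\Gamma$-invariant, so $f$ has mean zero for each of them. Apply Lemma \ref{lemma_ld} to this walk and to $-f-\eta$. We obtain an event $G$, of probability at least $c$ uniformly in $x$, on which $h_1=s$, the path tends to infinity without returning to $\id$, and $f(x,h_k)\ge-\eta k-C$ for all $k$. By the Cauchy--Schwarz inequality,
$$
c\le\sum_k\EXP\big[|F(h_{k+1})-F(h_k)|;G\big]\le C\sum_ke^{-\eta k}e^{\eta k/2}\,\mathcal E(F)^{1/2}\le C\mathcal E(F)^{1/2}.
$$
Hence $\mathcal E(F)$ is bounded below uniformly in $x$.
\end{proof}

\begin{proposition}\label{prop_nd}
The walk is nondegenerate in the cases (A) and (B), and also when $\Gamma$ is Zariski dense and $p$ is constant.
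\end{proposition}

\begin{proof}
For constant $p$ the stationary measures are invariant, so both the past and the future steps are i.i.d.\ and independent of $X_0$. The claim then follows from the theorems of Furstenberg, Guivarc'h--Raugi and Goldsheid--Margulis, see \cite{BQbook}.

In the cases (A) and (B), Lemma \ref{lemma_escape} gives
\begin{equation}\label{speed}
\EXP_x\ell(g_n)\ge c_0n,\qquad\Prob_x(g_n=g)\le(1-c_0)^{\ell(g)}.
\end{equation}
Indeed, each step has probability at least $c_0$ of leading away from the root and never being undone, and $\ell(g_n)$ is at least the number of such steps up to time $n$. Also, at the first visit to each vertex preceding $g$ on the geodesic from $\id$, the walk escapes for good into another branch with probability at least $c_0$. Now fix an ergodic stationary measure $m$.

\smallskip\noindent\textbf{Case (A).} By \eqref{speed}, $H(g_n\mid X_0)\ge c_0^2n$. For $d=2$, Lemma \ref{lemma_01}(i) says that a flag which is not generic is a function of $X_0$. By Lemma \ref{lemma_01}(ii) the exponents are therefore distinct and $U^+$ is generic. The condition on $U^-$ is automatic.

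\smallskip\noindent\textbf{Case (B).} By \eqref{speed} and Kingman's theorem $\ell(g_{\pm n})/n$ has a positive limit. So the exponents are distinct, and $g_{\pm n}$ converges to an end $\xi^\pm\in\partial\Gamma$. By \eqref{linalg2}, $U_j$ extends continuously to $\partial\Gamma$, with $U_j(\xi g)=g^TU_j(\xi)$ and $U_j^\pm=U_j(\xi^\pm)$. Since $\Gamma$ acts irreducibly on $\wedge^j\R^d$, the continuous function $\langle U_j(\cdot),V\rangle$ is never identically zero on $\partial\Gamma$. By Lemma \ref{lemma_01}(i) it suffices to show that the law of $\xi^\pm$ given $X_0$ has full support. For $\xi^+$ this follows from Lemma \ref{lemma_escape}.

Let $K(x)$ be the support of the law of $\xi^-$ given $X_0=x$. Stationarity gives $s_*m\le Cm$ for all $s\in S=S^{-1}$. Hence $m$ is quasi-invariant and all probabilities of the reversed chain are a.e.\ positive. It follows that $K(x)\supset K(sx)s$ for all $s$, and equality holds because $S$ is symmetric. If $K$ is a.e.\ a single point, then $U^-$ is a function of $X_0$ and we are done. Otherwise, by ergodicity, $K$ has a nonempty convex hull in the tree a.e. The distance from $g_n$ to the hull of $K(X_0)$ equals the distance from $\id$ to the hull of $K(X_n)$. This is a stationary sequence, so it is bounded along a subsequence. Therefore $\xi^+\in K(X_0)$ a.s., and $K=\partial\Gamma$.
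\end{proof}

From now on the walk is nondegenerate. Its perturbations, and with them the case (C), are treated at the end of Section \ref{section_rate}.

\begin{lemma}\label{lemma_uniform}
The following estimates are uniform in $x$ and $V\in\Gr_j$.
\begin{itemize}
\item[(i)] For every $\eta>0$, $|g_nV|\ge e^{-\eta n}\|\wedge^jg_n\|$ with high probability.
\item[(ii)] With high probability $|g_nV|\ge e^{cn}$ and $\gamma_j(g_n)\le e^{-cn}$.
\item[(iii)] $\Prob_x\big(\langle U_j(g_n),V\rangle\le e^{-t}\big)\le Ce^{-ct}$ for $0\le t\le n$.
\item[(iv)] There are $\tau\in(0,1)$ and $k$ such that for all lines $V,V'$,
$$
\EXP_x|g_kV|^{-\tau}\le\tfrac13,\qquad\EXP_x\dist(g_kV,g_kV')^\tau\le\tfrac13\dist(V,V')^\tau.
$$
\end{itemize}
\end{lemma}

\begin{proof}
Put $f_j(V,s)=\log|sV|$ for $V\in\Gr_j$, and $f_0=f_d=0$. Under an ergodic stationary measure of a lift, the future steps are independent of $V$ given $X_0$. Since $U^+$ is generic, Birkhoff's theorem shows that $f_j$ has mean $\lambda_1+\dots+\lambda_j>0$. To get (i), apply Lemma \ref{lemma_ld} to $f_j(V',s)-f_j(V,s)-\eta/2$ and let $V'$ run through the coordinate planes. To get (ii), apply it to $-f_j$ and to $f_{j-1}+f_{j+1}-2f_j$, and use (i).

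For (iii) let $t$ be an integer. Outside an event of probability $Ce^{-ct}$ we have $\gamma_j(g_k)\le e^{-ck}$ for all $k\ge t$. Then \eqref{linalg1} and \eqref{linalg2} show that $\langle U_j(g_n),V\rangle\le e^{-t}$ implies $|g_tV|\le Ce^{-ct}\|\wedge^jg_t\|$, and (i) applies.

For (iv) we measure the distance between lines by the sine of the angle. Then $g$ multiplies it by at most $\|\wedge^2g\|/(|gV|\,|gV'|)$. For $g=g_k$, both this factor and $|gV|^{-1}$ are at most $e^{-ck}$ with high probability, and at most $e^{4Lk}$ always. Take $\tau$ small and $k$ large.
\end{proof}

Every $g$ has a line with $|gV|\le1$. Hence (ii) gives $\Prob_x(g_n=g)\le Ce^{-cn}$, and so
\begin{equation}\label{entropy_positive}
H(g_n\mid X_0)\ge cn-C.
\end{equation}

\section{The proof of Theorem \ref{theorem_gap}}

For $z\in\R^d$ put $[z]_t=\lfloor e^tz\rfloor\in\Z^d$. For points of $\T^d$ we use the representative in $[0,1)^d$.

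\begin{proposition}\label{prop_entropy}
For a stationary measure $m$ of the lift to $\cY$ put
$$
\beta(m)=H(s_1\mid Y_1)-H(s_1\mid Y_0).
$$
If $\cY=\T^d$, then $\beta(m)\le0$. If $\cY=\T^d\times\Gr_j$, then $\beta(m)<0$.
\end{proposition}

\begin{proof}
The ergodic component is determined by each of $Y_0$ and $Y_1$, so we may assume that $m$ is ergodic.

\smallskip\noindent\textbf{I. The torus.} By the Markov property in both directions, the word $w=(s_1,\dots,s_n)$ satisfies $H(w\mid X_n)-H(w\mid X_0)=n\beta$. The pairs $(g_n,X_0)$ and $(g_n,X_n)$ determine each other, so we may replace $w$ by $g_n$ here. After a shift of time we get
\begin{equation}\label{beta}
n\beta=H(g_{-n}\mid X_0)-H(g_{-n}\mid X_{-n}),
\end{equation}
where the last entropy equals $H(g_n\mid X_0)$. If $U^-$ is a function of $X_0$, then $\beta<0$ by Lemma \ref{lemma_01}(ii) and \eqref{entropy_positive}.

Suppose that $U^-$ is generic. Fix $\eta>0$ and a large $n$, and put $a_j=\lfloor-n\lambda_{d+1-j}\rfloor$, so that $|\sum_ja_j|\le d$. Given $X_0$, let $g^1,\dots,g^d$ be independent copies of $g_{-n}$. By compactness, for a.e.\ $x$,
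$$
\sup_V\Prob\big(\langle U_j^-,V\rangle\le e^{-t}\mid X_0=x\big)\to0\qquad\text{as }t\to\infty.
$$
Since $U_j(g_{-n})\to U_j^-$, it follows from \eqref{transverse} that, with probability tending to $1$, the matrices $g^i$ satisfy the assumptions of Lemma \ref{lemma_boxes} with $\Delta=\eta n$.

Let $\zeta=(g^1,\dots,g^d,[X_0]_{2Ln})$. Given $\zeta$, each $g^iX_0$ lies in a set of small diameter, so reduction modulo $\Z^d$ changes the entropies below by $O(1)$. Apply Lemma \ref{lemma_boxes} to $e^tX_0$, conditionally on $\zeta$. For the exceptional values of $\zeta$ its final inequality holds trivially with error $Cn$. Thus, if $n$ is large, for all $t\ge0$
$$
\sum_iH\big([g^iX_0]_t\mid\zeta\big)\ge\sum_jH\big([X_0]_{t+a_j}\mid\zeta\big)-C\eta n.
$$
Put $F(t)=H([X_0]_t)$. Each $g^iX_0$ has law $m$, and $I(\zeta;[Z]_t)\to I(\zeta;Z)$ for any random point $Z$. Hence, as $t\to\infty$ with $n$ fixed,
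$$
\sum_i\big[I(\zeta;g^iX_0)-I(\zeta;X_0)\big]\le\sum_j\big[F(t)-F(t+a_j)\big]+C\eta n+o(1).
$$
The increments $F(t+1)-F(t)$ are bounded. So the average of the sum on the right over $t=1,\dots,N$ equals $-(\sum_ja_j)F(N)/N+o(1)$ as $N\to\infty$, and in the limit it is bounded independently of $n$.

The $i$-th term on the left is $H(\zeta\mid X_0)-H(\zeta\mid g^iX_0)$. Given $g^i$, the two conditions are equivalent, so this term equals $H(g^i\mid X_0)-H(g^i\mid g^iX_0)$, which is $n\beta$ by \eqref{beta}. We obtain $dn\beta\le C+C\eta n$, and therefore $\beta\le0$.

\smallskip\noindent\textbf{II. The Grassmannian.} Write $Y_n=(X_n,V_n)$. By part I,
$$
H(s_1\mid X_1,V_1)\le H(s_1\mid X_1)\le H(s_1\mid X_0)=H(s_1\mid Y_0).
$$
Suppose that both inequalities are equalities. The second one forces $U^-$ to be generic, by part I. The first one means that the probabilities of the reversed lift depend only on the torus coordinate, so the past steps are independent of $V_0$ given $X_0$. Thus $\frac1n\log|g_{-n}V_0|$ has a positive limit, and so does $\frac1n\log|g_nV_0|$. By Birkhoff's theorem these limits are opposite, a contradiction.
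\end{proof}

A \emph{backward kernel} on $\cY$ is a positive continuous function $q(y,s)$ with $\sum_sq(y,s)=1$. For $w=(s_1,\dots,s_n)$ put $q_w(y)=\prod_kq(y_k,s_k)$, where $y_n=y$ and $y_{k-1}=s_k^{-1}y_k$. Then
\begin{equation}\label{sum_q}
\sum_{w\in S^n}q_w(y)=1\qquad\text{for every }y.
\end{equation}

\begin{corollary}\label{cor_kernel}
Let $w$ be the word formed by the first $n$ steps of the walk.
\begin{itemize}
\item[(i)] For every $\eta>0$ there is a backward kernel $q$ on $\T^d$ such that $p_w(X_0)\le e^{\eta n}q_w(X_n)$ with high probability.
\item[(ii)] There is a backward kernel $\hat q$ on $\T^d\times\Gr_j$ such that $p_w(X_0)\le e^{-cn}\hat q_w(Y_n)$ with high probability.
\end{itemize}
\end{corollary}

\begin{proof}
The function $J(m,q)=\EXP_m\log\big(p(X_0,s_1)/q(Y_1,s_1)\big)$ is convex in $q$. It is continuous and affine in $m$ on the compact convex set of stationary measures. Approximating the law of $s_1$ given $Y_1$ by backward kernels, we see that $\inf_qJ(m,q)=\beta(m)$. By the minimax theorem,
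$$
\inf_q\max_mJ(m,q)=\max_m\beta(m),
$$
and the last maximum is attained since $\beta$ is upper semicontinuous. Now apply Proposition \ref{prop_entropy} and Lemma \ref{lemma_ld}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_gap}]
Put $\mathcal U_wf=f\circ w^{-1}$, so that $\cL^nf=\sum_w\mathcal U_w(p_wf)$. Let $\cY=\T^d\times\Gr_{d-1}$. A continuous function of $x$ acts on $L^2$ by multiplication. A continuous function $a$ on $\Gr_{d-1}$ acts as the Fourier multiplier $k\mapsto a(k^\perp)$, with any value at $k=0$. These two actions commute modulo compact operators, because $a((k+k')^\perp)-a(k^\perp)\to0$ as $k\to\infty$ for fixed $k'$. They therefore define a $*$-homomorphism $\Op$ from $C(\cY)$ to the Calkin algebra, and $\mathcal U_w\Op(a)\mathcal U_w^{-1}=\Op(a\circ w^{-1})$.

Take $\hat q$ on $\cY$ and $c_1>0$ such that the inequality $p_w(X_0)\le e^{-c_1n}\hat q_w(Y_n)$ fails with probability at most $Ce^{-c_1n}$. Take $q$ from Corollary \ref{cor_kernel}(i) with $\eta=c_1/2$. Define
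$$
\bar p_w(x)=\min\{p_w(x),e^{\eta n}q_w(wx)\},\qquad\mathcal Af=\sum_w\mathcal U_w(\bar p_wf),\qquad\mathcal B=\cL^n-\mathcal A.
$$
Then $\|\mathcal A\|_1\le1$, $\|\mathcal B\|_1\le Ce^{-cn}$ and $\|\mathcal B\|_2\le|S|^n$. With $\bar q_w=(q_w+\hat q_w)/2$ we have, in the Calkin algebra,
$$
\mathcal A=\sum_w\Op\big(\sqrt{\bar q_w}\big)\,\mathcal U_w\,\Op\big(\bar p_w/\sqrt{\bar q_w\circ w}\big).
$$
This is the product of a row, a unitary diagonal matrix and a column. The row has norm $1$ by \eqref{sum_q}. Hence the essential norm of $\mathcal A$ on $L^2$ satisfies
$$
\|\mathcal A\|_{\mathrm{ess}}^2\le\sup_{y=(x,V)}\sum_w\frac{\bar p_w(x)^2}{\bar q_w(wy)}\le2\sup_y\EXP_y\min\Big\{e^{\eta n},\frac{p_w(X_0)}{\hat q_w(Y_n)}\Big\}\le Ce^{-c_1n/2}.
$$
Let $\mathcal F$ be the convolution with a Fej\'er kernel of sufficiently high order, depending on $n$. Then $\|\mathcal A(1-\mathcal F)\|_2\le Ce^{-c_1n/4}$ and $\|\mathcal A(1-\mathcal F)\|_1\le2$. If $r>1$ is close to $1$, the Riesz--Thorin theorem shows that $\mathcal A(1-\mathcal F)$ and $\mathcal B$ are both exponentially small on $L^r$. So for some $n$
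\begin{equation}\label{quasicompact}
\|\cL^n-\mathcal A\mathcal F\|_r<1.
\end{equation}
As $\mathcal F$ has finite rank, the essential spectral radius of $\cL$ on $L^r$ is less than $1$.

The operator $\cL$ preserves the integral and is a contraction of $L^1$. Hence its spectral radius on $L^r$ is $1$, and the eigenvalues of modulus one have no Jordan blocks. Let $\cL f=zf$ with $|z|=1$ and $f\ne0$. Then $\cL|f|=|f|$, so the set $\{f\ne0\}$ is invariant under $S$. Let $u=f/|f|$ on this set and $u=0$ elsewhere. Equality in the triangle inequality gives $u\circ s^{-1}=zu$ for all $s\in S$. Thus $|\hat u|$ is constant on the orbits of $\Gamma$ in $\Z^d$. The nonzero orbits are infinite, by Lemma \ref{lemma_uniform}(ii) applied to the hyperplanes $k^\perp$. Therefore $u$ is constant. So $z=1$, and $f$ is a multiple of an a.e.\ positive function. In particular $\int f\ne0$, so the eigenvalue $1$ is simple. The theorem follows.
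\end{proof}

From now on $\nu=\rho\,dx$.

\section{The proof of Theorems \ref{theorem_mixing} and \ref{theorem_rate}}\label{section_rate}

We first show that the walk acquires positive dimension. Put $u_Q=d_Q^{-\tau}$. This is a Margulis function, as in \cite{BQ}.

\begin{lemma}\label{lemma_initial}
We have
\begin{equation}\label{drift}
T^nu_Q\le Ce^{-cn}u_Q+CQ^{2\tau}.
\end{equation}
Moreover, there is $\kappa\in(0,1)$ such that for $0\le t\le\log Q$, $n\ge C\log(Q/d_Q(x))$ and all $y$,
$$
\Prob_x\big(X_n\in B(y,e^{-t})\big)\le Ce^{-\kappa t}.
$$
\end{lemma}

\begin{proof}
Take $k$ from Lemma \ref{lemma_uniform}(iv). The set $\cR_Q$ is invariant and $Q^{-2}$-separated. If $x\in\cR_Q+v$ with $|v|\le e^{-Lk}Q^{-2}/2$, then $d_Q(g_kx)=|g_kv|$. For all other $x$ we have $u_Q(g_kx)\le CQ^{2\tau}$. Hence $T^ku_Q\le u_Q/2+CQ^{2\tau}$, which gives \eqref{drift}.

Now let $t$ be large, $l=\lfloor t/(10dL)\rfloor$ and $Q'=e^{t/8}$. We claim that
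\begin{equation}\label{block}
\Prob_z\big(X_l\in B(y,e^{-t})\big)\le Ce^{-cl}\qquad\text{if }d_{Q'}(z)\ge e^{-t/2}.
\end{equation}
Let $G$ be the set of $w\in S^l$ with $wz\in B(y,e^{-t})$. For $w,w'\in G$, each row of $w-w'$ is an integer vector of length at most $2e^{Ll}$ whose product with $z$ is within $2e^{-t}$ of $\Z$. Suppose that these rows span $\R^d$. Then $d$ of them form an invertible integer matrix whose determinant and inverse are bounded by $Ce^{t/10}$. So $z$ is within $Ce^{-9t/10}$ of $\cR_{Q'}$, which is excluded.

Hence there are lines $V,V'$ with $wV=V'$ for all $w\in G$. For such $w$, the backward trajectories of $wz$ and of $y$ along $w$ stay within $e^{Ll-t}$ of each other. By uniform continuity $\hat q_w(wz,V')\le e^{o(l)}\hat q_w(y,V')$. Corollary \ref{cor_kernel}(ii) with $j=1$ and \eqref{sum_q} now give \eqref{block}.

Finally, $u_{Q'}\le u_Q$, so \eqref{drift} yields $\Prob_x\big(d_{Q'}(X_{n-l})<e^{-t/2}\big)\le Ce^{-\tau t/4}$. The Markov property at time $n-l$ completes the proof.
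\end{proof}

The next lemma increases the dimension.

\begin{lemma}\label{lemma_increment}
Let $0<\alpha_0<\alpha_1<d$. There is $\eps>0$ such that the following holds for all large $l$, all $\alpha\in[\alpha_0,\alpha_1]$, $\sigma\ge3Ll$ and $b\in\R$. Let $\mu$ be a measure of mass at most $1$ on $\T^d$ with
$$
\mu\big(B(y,e^{-\sigma-t})\big)\le e^{-b-\alpha t}\qquad\text{for all $y$ and }|t|\le2Ll.
$$
Then $\cL^l\mu(A)\le e^{-\eps l}$ for every union $A$ of at most $e^{b+\eps l}$ balls of radius $e^{-\sigma}$.
\end{lemma}

\begin{proof}
Let $3\eta$ be the constant provided by Proposition \ref{prop_slicing}. Take $q$ from Corollary \ref{cor_kernel}(i) for this $\eta$, and let $\eps\le\eta$. Divide $\T^d$ into cubes $D$ of side $1/\lceil e^{2Ll}\rceil$ with centers $x_D$. For $w\in S^l$, the functions $p_w$ and $q_w\circ w$ vary on $D$ by a factor $e^{o(l)}$. If $\mu_D$ is the normalized restriction of $\mu$ to $D$, then
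\begin{equation}\label{localize}
\cL^l\mu(A)\le e^{o(l)}\sum_{D,w}\mu(D)\,p_w(x_D)\,\mu_D(w^{-1}A).
\end{equation}
Call $(D,w)$ \emph{typical} if $p_w(x_D)\le e^{\eta l}q_w(wx_D)$. The other pairs contribute at most $Ce^{-cl}$ to the sum.

Let $N(D,w)$ be the number of balls of $A$ which meet $wD$. For a given word $w$, a ball $B(y,e^{-\sigma})$ meets $wD$ for $O(1)$ cubes $D$, and for these $q_w(wx_D)\le e^{o(l)}q_w(y)$. By \eqref{sum_q},
$$
\sum_{(D,w)\text{ typical}}p_w(x_D)N(D,w)\le e^{b+2\eta l+o(l)}.
$$
So the typical pairs with $N(D,w)>\mu(D)e^{b+3\eta l}$ contribute at most $e^{-\eta l+o(l)}$ to \eqref{localize}.

For the remaining pairs, fix $D$, lift it to $\R^d$ and rescale by $e^\sigma$. Proposition \ref{prop_slicing}, with $x=x_D$ and with $b+\log\mu(D)$ in place of $b$, bounds their contribution by $\mu(D)e^{-3\eta l}$. Summing over $D$, we get the lemma for small $\eps$.
\end{proof}

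For a measure $\mu$ put $\mu_t(y)=\mu(B(y,e^{-t}))/\Leb(B(y,e^{-t}))$.

\begin{proposition}\label{prop_key}
If $Q$ is large and $n\ge C\log(Q/d_Q(x))$, then $\cL^n\delta_x$ dominates a measure $\mu$ of mass at least $1-Q^{-c}$ such that $\|\mu_t\|_r\le C$ for some $t\ge c\log Q$.
\end{proposition}

\begin{proof}
\textbf{I. From almost full dimension to $L^r$.} By Theorem \ref{theorem_gap} we can fix $k$ with
\begin{equation}\label{LY}
\|\cL^kf\|_r\le2^{-d-4}\|f\|_r+C\|f\|_1.
\end{equation}
Let $t$ be large, $w\in S^k$ and $\dist(z,z')\le e^{-t-Lk}$. Then $\dist(wz,wz')\le e^{-t}$ and $p_w(z)\le2p_w(z')$. Hence $\cL^k\mu(B(y,e^{-t}))$ is at most twice the integral of $\cL^k(\mu_{t+Lk})$ over $B(y,2e^{-t})$. For $\mu$ of mass at most $1$ it follows that
$$
\|(\cL^k\mu)_t\|_r\le2^{d+1}\|\cL^k(\mu_{t+Lk})\|_r\le e^{-1}\|\mu_{t+Lk}\|_r+C.
$$
Put $\eta=1/(2Lk)$. Suppose that $N$ is large and
\begin{equation}\label{almost_full}
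\mu\big(B(y,e^{-N})\big)\le e^{-(d-\eta)N}\qquad\text{for all }y.
\end{equation}
Then $\|\mu_N\|_r\le Ce^{\eta N}$. After $i=\lfloor\eta N\rfloor$ iterations we get $\|(\cL^{ki}\mu)_t\|_r\le C$ with $t=N-Lki\ge N/2$.

\smallskip\noindent\textbf{II. Reaching almost full dimension.} Put $\alpha_0=\kappa/2$, $\alpha_1=d-\eta/2$ and $v_0=\eta/(2d)$. Take $\eps$ from Lemma \ref{lemma_increment}. Choose a $C^2$ function $\Psi$ with $\alpha_0\le\Psi'\le\alpha_1$, such that $\Psi(v)=\alpha_1(v-v_0)$ for $v\le1$ and $\Psi'(v)=\alpha_0$ for $v\ge2$. Note that $\Psi(1)\ge d-\eta$. Fix $R\ge3$ with $\Psi(v)\le\kappa v-1$ for $v\ge R-1$. Put $N=(\log Q)/R$ and $l=\lfloor\theta N\rfloor$, where $\theta>0$ is a small constant.

For $h\ge0$ call a measure $\mu$ \emph{$h$-regular} if
$$
\mu\big(B(y,e^{-t})\big)\le e^{h-N\Psi(t/N)}\qquad\text{for all $y$ and }0\le t\le RN.
$$
Suppose that $\mu\le\cL^{n'}\delta_x$ is $h$-regular, where $n'$ is as large as Lemma \ref{lemma_initial} requires. We claim that after removing mass $CNe^{-\eps l}$ from $\cL^l\mu$ we obtain an $h'$-regular measure, where $h'=\max\{h-\eps l/2,0\}$.

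For $t\le v_0N$ the required bound is trivial. For $t\ge(R-1)N$ it follows from Lemma \ref{lemma_initial}. Let $\sigma$ be an integer in $[v_0N-1,(R-1)N]$. If $\theta$ is small, then $\sigma\ge3Ll$, and by Taylor's formula
$$
N\Psi\big((\sigma+t)/N\big)\ge N\Psi(\sigma/N)+\Psi'(\sigma/N)\,t-\eps l/4\qquad\text{for }|t|\le2Ll.
$$
So Lemma \ref{lemma_increment} applies with $\alpha=\Psi'(\sigma/N)$ and $b=N\Psi(\sigma/N)-h-\eps l/4$. Divide $\T^d$ into cubes of diameter between $e^{-\sigma}/2$ and $e^{-\sigma}$. At most $e^{b+\eps l}$ of them have $\cL^l\mu$-measure above $e^{-b-\eps l}$. By the lemma their union has measure at most $e^{-\eps l}$, and we remove it. Afterwards every ball of radius $e^{-\sigma}$ has measure at most $Ce^{h-3\eps l/4-N\Psi(\sigma/N)}$. Doing this for all $\sigma$ proves the claim.

Every probability measure is $N\Psi(R)$-regular. After a bounded number of applications of the claim we reach a $0$-regular measure, and such a measure satisfies \eqref{almost_full}. Parts I and II together take $O(N)$ steps and lose mass at most $e^{-cN}$. It remains to choose $n'$ so that they end at time $n$.
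\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_mixing}]
Let $x$ be irrational, and let $\Omega$ be the set of weak limit points of $\cL^n\delta_x$. Apply Proposition \ref{prop_key} with $Q$ tending to infinity slowly with $n$. It shows that $\Omega$ is a bounded set of densities in $L^r$. Since $\Omega\subset\cL^i\Omega$ for every $i$, Theorem \ref{theorem_gap} gives $\Omega=\{\nu\}$. Thus $T^n\phi(x)\to\nu(\phi)$.

If a stationary measure $m$ gives no mass to the rational points, then $m(\phi)=m(T^n\phi)\to\nu(\phi)$, so $m=\nu$. An ergodic stationary measure which charges a rational point is carried by its finite orbit.

By the law of large numbers for martingales, almost surely every limit $m$ of the empirical measures of $(X_n)$ is stationary. It remains to show that $m(\cR_Q)=0$. By \eqref{drift} and Jensen's inequality,
$$
T^k\log u_Q-\log u_Q\le\chi_k:=\log\big(Ce^{-ck}+CQ^{2\tau}/u_Q\big),
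$$
and $\chi_k$ is continuous on $\T^d$. The sequence $\log u_Q(X_n)$ is nonnegative and has bounded increments. The same law of large numbers, applied along each residue class modulo $k$, gives $m(\chi_k)\ge0$. As $k\to\infty$, the functions $\chi_k$ stay bounded above and tend to $-\infty$ on $\cR_Q$. Hence $m(\cR_Q)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_rate}]
We may assume that $Q$ is large, $p\in C^\gamma$ and $\|\phi\|_{C^\gamma}=1$. Then $\|T^i\phi\|_{C^\gamma}\le C^i$. Let $i=\lfloor\theta\log Q\rfloor$ with $\theta$ small, and take $\mu$ and $t$ from Proposition \ref{prop_key} at time $n-i$. Replace the law of $X_{n-i}$ first by $\mu$ and then by $\mu_t\,dx$, and apply Theorem \ref{theorem_gap}. This gives
$$
|\EXP_x\phi(X_n)-\nu(\phi)|\le2Q^{-c}+C^ie^{-\gamma t}+Ce^{-ci}.
$$
For small $\theta$ each term is bounded by a constant times a negative power of $Q$.
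\end{proof}

\noindent\textbf{Perturbations.} Let $p$ be nondegenerate and let $|\log(p'/p)|\le\delta$, with $\delta$ small. Then Lemma \ref{lemma_uniform}(iv) holds for $p'$ with $\frac12$ in place of $\frac13$, which suffices for all its uses. The operators $\cL$ of $p$ and $p'$ are close in norm on $L^r$, so \eqref{quasicompact} persists, and with it Theorem \ref{theorem_gap}. Inequality \eqref{LY} persists with the same $k$ and the constant $2^{-d-3}$, which is again enough.

Since $p'_w\le e^{\delta l}p_w$ for $w\in S^l$, the bound \eqref{block} persists with $c/2$. So Lemma \ref{lemma_initial} holds for $p'$, with $\kappa$ independent of $p'$. This fixes $\alpha_0$ and $\alpha_1$. After decreasing $\delta$ once more, Lemma \ref{lemma_increment} holds for $p'$ with $\eps/2$. Nondegeneracy enters Proposition \ref{prop_key}, the two proofs above and the next section only through these statements. All our results therefore hold for $p'$, and in particular in the case (C).

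\section{The proof of Corollary \ref{corollary_clt}}

Consider the lift to $\cY=\T^d\times\Gr_1$. We prove the functional Central Limit Theorem for $\sum_{k<n}F(Y_k,s_{k+1})$, with any H\"older $F$. The first process of the corollary corresponds to $F=\psi(x)$. For $F=\log|sV|$ the sum is $\log|g_nV|$. By Lemma \ref{lemma_uniform}(iv) we have $\sum_n\dist(g_nV,g_nV')<\infty$ a.s. Letting $V'$ run through the coordinate axes, we see that $\log\|g_n\|-\log|g_nV|$ is a.s.\ bounded. This covers the second process.

Let $f$ be a H\"older function on $\cY$ and fix a line $V_*$. Put
$$
h(x,V)=\sum_{n\ge0}\big[T^nf(x,V)-T^nf(x,V_*)\big].
$$
The terms are exponentially small by Lemma \ref{lemma_uniform}(iv), and their H\"older norms grow at most exponentially. So $h$ is H\"older, with a smaller exponent. By telescoping, $\bar f=f+Th-h$ does not depend on $V$. By Theorem \ref{theorem_mixing}, the averages of $f(Y_k)$ converge a.s.\ to $\nu(\bar f)$ for every irrational $x$. It follows that the averages of any continuous function on $\cY$ converge a.s.\ to a constant which does not depend on the irrational starting point.

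Let $M(x)$ be the supremum of $\log(Q/d_Q(x))/\log Q$ over integers $Q\ge2$. It is finite exactly at the Diophantine points. The sets $\{M\le a\}$ are compact, and $M(sx)\le M(x)+C$. Theorem \ref{theorem_rate} gives $|T^n\bar f(x)-\nu(\bar f)|\le Ce^{-cn/M(x)}$. Hence $\varphi=\sum_n(T^n\bar f-\nu(\bar f))$ satisfies $|\varphi|\le CM$ and is continuous on each $\{M\le a\}$. By \eqref{drift}, for Diophantine $x$ and large $a$,
\begin{equation}\label{tail}
\sup_n\Prob_x\big(M(X_n)>a\big)\le C\sum_{Q\ge2}Q^{\tau(1-a)}\big(Q^{\tau M(x)}+Q^{2\tau}\big)\le C_x2^{-\tau a}.
\end{equation}

Now take $f(y)=\EXP_yF(y,s_1)$ and $\Phi=\varphi+h$. Then $\Phi-T\Phi=f-\nu(\bar f)$, so
$$
D_k=F(Y_{k-1},s_k)-\nu(\bar f)+\Phi(Y_k)-\Phi(Y_{k-1})
$$
are martingale differences. By \eqref{tail} they have bounded fourth moments, and $\max_{k\le n}|\Phi(Y_k)|=o(\sqrt n)$ in probability.

The conditional variance of $D_k$ is $v(Y_{k-1})$, where $v\le CM^2$ and $v$ is continuous on each set $\{M\le a\}\times\Gr_1$. Extend $v$ from this set to a continuous function $v_a$ on $\cY$ with $|v_a|\le Ca^2$. By \eqref{tail}, $\sup_k\EXP_x|v-v_a|(Y_k)\to0$ as $a\to\infty$. So the averages of $v(Y_k)$ converge in $L^1(\Prob_x)$ to a constant independent of $x$. The martingale invariance principle \cite{Bro} completes the proof. \qed

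\appendix
\section{Entropy of linear images.}

We use repeatedly that $H(A\mid B)\le\log K$ if $B$ determines $A$ up to $K$ choices.

Fix $j$. For each subspace $W\subset\R^d$ choose, in a Borel way, a plane $V(W)\in\Gr_j$ which contains $W^\perp$ or is contained in it. Given $U^1,\dots,U^d\in\Gr_j$, put $W_0=0$ and
$$
W_i=W_{i-1}+U^i\quad\text{if }\dim W_{i-1}+j<d,\qquad W_i=W_{i-1}\cap U^i\quad\text{otherwise}.
$$
Call the planes \emph{$\Delta$-transverse} if $\langle U^i,V(W_{i-1})\rangle\ge e^{-\Delta}$ for all $i$. For independent copies of a random plane $U$,
\begin{equation}\label{transverse}
\Prob(U^1,\dots,U^d\text{ are not $\Delta$-transverse})\le d\,\sup_V\Prob\big(\langle U,V\rangle<e^{-\Delta}\big).
\end{equation}

\begin{lemma}\label{lemma_boxes}
Let $a_1\ge\dots\ge a_d$ and $\Delta\ge1$. Let $g^1,\dots,g^d\in\SL_d(\R)$ satisfy $|a_j(g^i)-a_j|\le\Delta$, and let $U_j(g^1),\dots,U_j(g^d)$ be $\Delta$-transverse for every $j<d$. For a bounded random vector $Z$ put
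$$
H_j=H([Z]_{a_j}),\qquad G_j^i=H\big([\pi_{U_j(g^i)}Z]_{a_j}\mid[Z]_{a_{j+1}}\big).
$$
Then, with constants depending only on $d$,
$$
\sum_iH([g^iZ]_0)\ge\sum_iG_1^i+H_2+\sum_{j\ge2}H_j-C\Delta\ge\sum_{j\ge1}H_j-C'\Delta.
$$
\end{lemma}

\begin{proof}
Fix $i$ and put $A_j=[\pi_{U_j(g^i)}Z]_{a_j}$, where $U_d=\R^d$. Since $|gz|\ge e^{a_j(g)}|\pi_{U_j(g)}z|$, the variable $[g^iZ]_0$ determines all the $A_j$ up to $e^{C\Delta}$ choices. Also $[Z]_{a_{j+1}}$ determines $A_{j+1},\dots,A_d$ up to $C$ choices. The chain rule gives
\begin{equation}\label{chain}
H([g^iZ]_0)\ge H_d+\sum_{j<d}G_j^i-C\Delta.
\end{equation}

Now fix $j$ and put $h(W)=H([\pi_WZ]_{a_j}\mid[Z]_{a_{j+1}})$. Let $U=U_j(g^i)$ and $W=W_{i-1}$. All singular values of $\pi_U:V(W)\to U$ are at least $e^{-\Delta}$. It follows that $\dim(W+U)=\min\{d,\dim W+j\}$ and
$$
|\pi_{W+U}z|\le Ce^\Delta\big(|\pi_Wz|+|\pi_Uz|\big).
$$
Moreover, $\pi_{W\cap U}z$ is a $1$-Lipschitz function of each of $\pi_Wz$ and $\pi_Uz$. Submodularity of entropy therefore yields
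$$
h(W)+h(U)\ge h(W+U)+h(W\cap U)-C\Delta.
$$
The dimension of $W_i$ is the remainder of $ij$ modulo $d$. So $W+U=\R^d$ for exactly $j$ values of $i$, and $W_d=0$. Summing over $i$, we get
\begin{equation}\label{subcritical}
\sum_iG_j^i\ge jh(\R^d)-C\Delta\ge j(H_j-H_{j+1})-C\Delta.
\end{equation}
The first inequality of the lemma follows from \eqref{chain} and \eqref{subcritical} for $j\ge2$. The second is \eqref{subcritical} for $j=1$.
\end{proof}

We need Bourgain's projection theorem \cite{Bou}, in the form given in \cite[Theorem 1]{He}. Let $N_\delta$ denote the covering number by balls of radius $\delta$.

\begin{theorem}[\cite{Bou,He}]\label{theorem_bourgain}
For $0<\alpha<d$ and $\kappa>0$ there is $\eps>0$ such that the following holds for small $\delta$. Let $A\subset[0,1]^d$ satisfy $N_\delta(A)\ge\delta^{-\alpha+\eps}$, and let $U$ be a random line. Suppose that for all $r\ge\delta$, all $y$ and all lines $V$,
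$$
N_\delta(A\cap B(y,r))\le\delta^{-\eps}r^\kappa N_\delta(A),\qquad\Prob(\langle U,V\rangle\le r)\le\delta^{-\eps}r^\kappa.
$$
Then, with probability at least $1-\delta^\eps$, every $A'\subset A$ with $N_\delta(A')\ge\delta^\eps N_\delta(A)$ satisfies $N_\delta(\pi_UA')\ge\delta^{-\alpha/d-\eps}$.
\end{theorem}

\begin{corollary}\label{cor_bourgain}
For $0<\alpha_0<\alpha_1<d$ and $\kappa>0$ there is $\eps_1>0$ such that the following holds for small $\delta$ and all $\alpha\in[\alpha_0,\alpha_1]$. Let $Z\in[0,1]^d$ have law $\mu$, and let $U$ be an independent random line. Suppose that $\mu(B(y,r))\le\delta^{-\eps_1}r^\alpha$ and $\Prob(\langle U,V\rangle\le r)\le\delta^{-\eps_1}r^\kappa$ for all $r\ge\delta$, $y$ and $V$. Then, with probability at least $1-\delta^{\eps_1}$,
\begin{equation}\label{slab}
\mu\{z:|\pi_U(z-Z)|\le\delta\}\le\delta^{\alpha/d+\eps_1}.
\end{equation}
\end{corollary}

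\begin{proof}
Take $\eps$ from Theorem \ref{theorem_bourgain} for the exponent $\min\{\kappa,\alpha_0\}$, and put $\eps_1=\min\{\eps,1\}/10$. Discard the cubes of the $\delta$-grid with mass below $\delta^{d+1}$. Split the others into $O(|\log\delta|)$ classes, within each of which the masses differ by a factor at most $2$. Discard the classes of total mass below $\delta^{2\eps_1}$. For each remaining class, the set $A$ containing one point from each cube satisfies the assumptions of the theorem.

Given $U$, the points violating \eqref{slab} project into $O(\delta^{-\alpha/d-\eps_1})$ intervals of length $\delta$. So, with probability at least $1-\delta^\eps$, they meet a proportion $O(\delta^\eps)$ of the cubes of a given class. Summing over the classes proves the claim. The same $\eps_1$ works for all nearby $\alpha$, and compactness gives uniformity.
\end{proof}

\begin{proposition}\label{prop_slicing}
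Let the walk be nondegenerate and let $0<\alpha_0<\alpha_1<d$. There is $\eps>0$ such that the following holds for all large $n$, all $x\in\T^d$, $\alpha\in[\alpha_0,\alpha_1]$ and $b\in\R$. Let $w\in S^n$ have law $p_w(x)$, and let $Z$ be an independent bounded random vector in $\R^d$ with
$$
\Prob\big(Z\in B(y,e^{-t})\big)\le e^{-b-\alpha t}\qquad\text{for all $y$ and }|t|\le2Ln.
$$
If each $A_w$ is a union of at most $e^{b+\eps n}$ unit balls, then $\Prob(wZ\in A_w)\le e^{-\eps n}$.
\end{proposition}

\begin{proof}
The constants in this proof do not depend on $\eps$. Suppose that the conclusion fails. By Lemma \ref{lemma_uniform}(ii) and the pigeonhole principle, there are integers $a_j$, with $a_j-a_{j+1}\ge c_2n$ for a constant $c_2>0$, such that the event
$$
E=\{wZ\in A_w,\ \lfloor a_j(w)\rfloor=a_j\text{ for all }j\}
$$
has probability at least $4e^{-2\eps n}$. Note that $|\sum_ja_j|\le d$.

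Put $\delta=e^{a_2-a_1}$. Since $\delta\ge e^{-3Ln}$, Lemma \ref{lemma_uniform}(iii) shows that $U_1(w)$ satisfies the assumption of Corollary \ref{cor_bourgain} with a fixed $\kappa$. Let $\eps_1$ be the resulting constant and $\eta=c_2\eps_1/2$. Call a cube of the $e^{-a_2}$-grid \emph{heavy} if it contains $Z$ with probability at least $e^{-b-\alpha a_2-\eta n}$, and \emph{light} otherwise. After rescaling, the law of $Z$ conditioned on a heavy cube satisfies the assumption of Corollary \ref{cor_bourgain}. We can therefore shrink $E$, keeping $\Prob(E)\ge e^{-2\eps n}$, so that one of the following holds on all of $E$:
\begin{itemize}
\item[(a)] the cube containing $Z$ is light;
\item[(b)] it is heavy, and \eqref{slab} holds for its rescaled law and $U=U_1(w)$.
\end{itemize}

Let $\mathbf w=(w^1,\dots,w^d)$ consist of independent copies of $w$, independent of $Z$. Let $E'$ be the event that $(Z,w^i)\in E$ for all $i$, and that $U_j(w^1),\dots,U_j(w^d)$ are $\Delta$-transverse for all $j$. Here $\Delta=C\eps n$ with $C$ large. By Jensen's inequality, \eqref{transverse} and Lemma \ref{lemma_uniform}(iii), we have $\Prob(E')\ge e^{-3d\eps n}$.

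Write $H'$ for entropy under $\Prob(\cdot\mid E')$. For discrete variables $A$ and $B$,
\begin{equation}\label{minentropy}
\sup_{a}\Prob(A=a,E'\mid B)\le e^{-h}\ \text{ a.s.}\quad\Longrightarrow\quad H'(A\mid B)\ge h-3d\eps n.
\end{equation}
Indeed, $H'(A\mid B)\ge h+\EXP[\log\Prob(E'\mid B)\mid E']$, and the last term is at least $\log\Prob(E')$ by Jensen's inequality.

Apply Lemma \ref{lemma_boxes} under $\Prob(\cdot\mid E')$, conditionally on $\mathbf w$, and let $H_j$ and $G_1^i$ now denote the averages over $\mathbf w$. The left-hand side is at most $d(b+\eps n)+C$. By \eqref{minentropy},
$$
H_j\ge b+\alpha a_j-C\eps n\qquad\text{for all }j.
$$
In case (a) the bound for $H_2$ improves by $\eta n$. The final inequality of the lemma then gives $d(b+\eps n)\ge db+\eta n-C\eps n$.

In case (b), \eqref{slab} and \eqref{minentropy} with $B=([Z]_{a_2},\mathbf w)$ give
$$
G_1^i\ge(\alpha/d+\eps_1)(a_1-a_2)-C\eps n.
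$$
The first inequality of the lemma then gives $d(b+\eps n)\ge db+d\eps_1c_2n-C\eps n$. Both conclusions are false for small $\eps$.
\end{proof}

\end{document}
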